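\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{cmr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\HH}{{\operatorname{H}}}

\newtheorem{theorem}{Theorem}
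\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Families of minimal degree]{Algebraic families of plane cubics of minimal degree violating the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(x,y,z)$ be the norm of $x+y\theta+z\theta^2$, where $\theta^3=\theta+1$. We show that for every $t\in\Q$ the plane cubic
\begin{multline*}
(t^2-2t-2)\,N(x,y,z)\\
+(x-3y)^2\bigl((t^2-t-6)x+(4t^2+t+7)y-(t^2+3t+5)z\bigr)=0
\end{multline*}
is smooth and violates the Hasse principle. Its coefficients have degree~2 in $t$, the least possible, and there are similar formulas over every number field. Moreover, every locally soluble smooth plane cubic over a number field whose class in the Shafarevich-Tate group is not divisible by~3 belongs to a non-isotrivial family of degree~2 of such curves. It also belongs to one of degree~3, again the least possible, that keeps this property over all extensions of degree prime to~3.
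\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

A variety over a number field $k$ is {\em locally soluble} if it has a point over every completion $k_v$. It {\em violates the Hasse principle} if it is locally soluble and has no $k$-point. The first genus~1 curves with this property were found by Lind~\cite{lind} and Reichardt~\cite{reichardt}, and the best known plane cubic with it is Selmer's curve $3x^3+4y^3+5z^3=0$~\cite{selmer}.

Colliot-Th\'el\`ene and Poonen~\cite{ctp} used plane sections of a cubic surface to obtain non-isotrivial families of plane cubics over $\PP^1_\Q$ all of whose rational fibers violate the Hasse principle. Poonen~\cite{poonen} then gave the explicit family
$$5x^3+9y^3+10z^3+12u^3(x+y+z)^3=0,\qquad u=\frac{t^{12}-t^4-1}{t^{12}-t^8-1},$$
and in the published version~\cite{poonenpub} he simplified it by taking $u=(t^2+82)/(t^2+22)$. Later work has varied the genus and the ground field. Nguyen~\cite{nguyen} found families of hyperelliptic curves over $\Q$. Elsenhans and Jahnel~\cite{ej} constructed, over every number field, cubic surfaces of the kind needed in~\cite{ctp}. Huang and Liang~\cite{hl} gave explicit families of hyperelliptic curves of each genus $g\equiv1\pmod 4$ over every number field; for $g=1$ their fibers have order~2 in the Shafarevich-Tate group.

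In this paper we ask how simple a family of plane cubics of this kind can be, and which curves can occur in one. By a {\em family of degree $n\ge1$} over $k$ we mean
$$X_t:\; F_0+tF_1+\dots+t^nF_n=0,$$
where the $F_i$ are cubic forms in $k[x,y,z]$ and $X_\infty$ is the curve $F_n=0$. Poonen's families have degrees 36 and~6, and we know of none of smaller degree in the literature. There is an easy lower bound: any point of $\PP^2(k)$ lies on $X_t$ for some $t$ of degree at most $n$ over $k$. In particular, a family of degree~1 has a rational fiber with a rational point. Our first result is that degree~2 is possible.

\begin{theorem}
\label{explicit}
Let $N=x^3+y^3+z^3+2x^2z-xy^2+xz^2-yz^2-3xyz$. For every $t\in\PP^1(\Q)$, the curve
$$(t^2-2t-2)N+(x-3y)^2\bigl((t^2-t-6)x+(4t^2+t+7)y-(t^2+3t+5)z\bigr)=0$$
is smooth and violates the Hasse principle, and the Shafarevich-Tate group of its Jacobian contains $\Z/3\times\Z/3$. Its $j$-invariant is a non-constant function of $t$.
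\end{theorem}

Our second result describes which curves lie in such families. Let $\cH(k)$ be the set of locally soluble smooth plane cubics over $k$ whose class in $\Sha(E)$ is not in $3\Sha(E)$, where $E$ is the Jacobian. These curves violate the Hasse principle, and their groups $\Sha(E)$ contain $\Z/3\times\Z/3$ (Lemma~\ref{sha}). A smooth cubic violating the Hasse principle is automatically in $\cH(k)$ if $\Sha(E)$ has no element of order~9. This is the case for Selmer's curve~\cite{mazur}.

\begin{theorem}
\label{main}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] There is an explicit non-isotrivial family of degree~$2$, given by~\eqref{family} below, with $X_t\in\cH(k)$ for all $t\in\PP^1(k)$.
\item[(b)] Every $C\in\cH(k)$ is the fiber $X_\infty$ of a non-isotrivial family of degree~$2$ with $X_t\in\cH(k)$ for all $t\in\PP^1(k)$.
\item[(c)] Every $C\in\cH(k)$ is the fiber $X_\infty$ of a non-isotrivial family of degree~$3$ with the following property. For every finite extension $L/k$ and every $t\in\PP^1(L)$, the curve $X_t$ is locally soluble over $L$, and $X_t\in\cH(L)$ if $3\nmid[L:k]$.
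\end{enumerate}
\end{theorem}

By the lower bound above, none of these degrees can be reduced. The condition $3\nmid[L:k]$ cannot be dropped, since a plane cubic has a point of degree at most~3. A statement like~(c), for parameters of odd degree, is proved in~\cite{ctp} for a family of torsors of abelian surfaces; the genus~1 theorem there covers only rational parameters. We do not know whether (b) and~(c) have analogues for a cubic whose class is a nonzero element of $3\Sha(E)$. By Lemma~\ref{sha}, no Brauer class of order~3 obstructs the Hasse principle on such a curve.

\section{The norm form construction}
\label{construction}

Let $K$ be a non-Galois cubic extension of $k$, with norm $N$ and trace $\Tr$. Let $M$ be its Galois closure and let $D\subset M$ be the quadratic extension of $k$. We write $\gamma\mapsto\gamma'$ for conjugation in $D/k$. A finite place $v$ of $k$ will be called {\em inert} if $K\otimes k_v$ is an unramified field extension of $k_v$.

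The total space of a family of degree~2 is birational to the double cover of $\PP^2$ branched along $F_1^2-4F_0F_2=0$. We look for families with
\begin{equation}
\label{identity}
F_1^2-4F_0F_2=\Delta^2+4c\,N(q),
\end{equation}
where $c\in k^*$, $q$ is a quadratic form over $K$, and $\Delta$ is a cubic form over $D$ with $\Delta'=-\Delta$. A rational point on a rational fiber then yields $\gamma\in D$ with $\gamma\gamma'=cN(q)$, and the class group of $D$ can forbid this. In Theorem~\ref{explicit} we will have $D=\Q(\sqrt{-23})$ and $c=3$, and the obstruction is that the primes of $D$ above~3 are not principal. Class group obstructions of this type appear in~\cite{dg}. The Brauer class behind ours has the same shape as the one used by Corn and Nakahara~\cite{cn} on a diagonal K3 surface of degree~2; see also~\cite{bva}.

Fix a nontrivial character $\chi$ of $\Gal(M/D)$. For a field $L\supseteq k$ and $\gamma\in(D\otimes L)^*$, let $[\gamma]\in\Br(L)[3]$ be the corestriction of the cyclic algebra $(\chi,\gamma)$. We use three standard properties.
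\begin{enumerate}
\item[(B1)] If $K$ embeds in $L$ over $k$, then $[\gamma]=0$.
\item[(B2)] If $v$ is inert, then $D\otimes k_v=k_v\times k_v$, and the Frobenius elements at the two factors are inverse to each other. Hence
$$\inv_v[(\gamma_1,\gamma_2)]=\pm\bigl(v(\gamma_1)-v(\gamma_2)\bigr)/3.$$
\item[(B3)] If $V$ is a smooth variety over $k$ and the divisor of $\phi\in D(V)^*$ is a norm from $V_M$, then $[\phi]\in\Br(V)$.
\end{enumerate}

Sections~\ref{example} and~\ref{jacobians} treat an explicit solution of~\eqref{identity}. In Section~\ref{degreetwo} we solve~\eqref{identity} with $F_2$ prescribed. In Section~\ref{degreethree} we place a prescribed curve on a cubic surface.

\section{Lemmas}
\label{lemmas}

Call a ternary cubic form {\em split} if it is zero or is a product of linear forms over the algebraic closure. The first lemma is \cite[Lemma~2]{poonen}, combined with Hensel's Lemma.

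\begin{lemma}
\label{smoothpoint}
A plane cubic over a $p$-adic field has a rational point if it has an integral equation whose reduction is not split.
\end{lemma}

\begin{proof}
If the reduction is smooth, it has a point by the Hasse bound. Otherwise it is an integral singular cubic or the union of a line and a smooth conic, and its smooth locus contains $\PP^1$ minus at most two geometric points. In each case there is a smooth rational point, which lifts.
\end{proof}

Let $X$ be a locally soluble genus~1 curve with Jacobian $E$. Every Galois-invariant divisor class on $X$ contains a rational divisor; this holds on any locally soluble smooth projective variety. There is a natural map
$$\Br(X)\to\HH^1(k,\Pic X_\kbar)=\HH^1(k,E)/\langle X\rangle .$$
Suppose that $\cA\in\Br(X)$ maps to the class of $Y\in\Sha(E)$. Then $\cA$ is constant over each $k_v$, and the sum of its invariants is, up to sign, the Cassels-Tate pairing $\langle X,Y\rangle$ \cite[\S2.6]{ctp}. This pairing is alternating, and its kernel is the maximal divisible subgroup~\cite{cassels}.

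\begin{lemma}
\label{sha}
Let $X$ be a locally soluble plane cubic over $k$.
\begin{enumerate}
\item[(a)] If $X(k)=\emptyset$, then $X$ is smooth.
\item[(b)] If $X$ is smooth, and some $\cA\in\Br(X)[3]$ has $\sum_v\inv_v\cA(P_v)\ne0$ for every adelic point $(P_v)$, then $X\in\cH(k)$.
\item[(c)] If $X\in\cH(k)$, then $\langle X,Y\rangle\ne0$ for some $Y\in\Sha(E)[3]$, and $X$ and $Y$ generate a subgroup $\Z/3\times\Z/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A singular cubic without rational points consists of three conjugate lines with no common point. It has no $k_v$-point when the Frobenius at $v$ permutes the lines cyclically.

(b) Lift the image of $\cA$ to $Y\in\HH^1(k,E)$. For $O\in X(k_v)$, the map $P\mapsto\inv_v(\cA(P)-\cA(O))$ is, up to sign, the local Tate pairing of $P-O$ with $Y$~\cite{lichtenbaum}. It is therefore either zero or onto $\frac13\Z/\Z$, and the hypothesis excludes the second case. By local duality $Y\in\Sha(E)$, and so $\langle X,Y\rangle\ne0$. We have $3Y=nX$ for some $n$, and $n\langle X,Y\rangle=\langle3Y,Y\rangle=0$. Hence $3\mid n$ and $3Y=0$. It follows that $X\notin3\Sha(E)$.

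(c) The group $\Sha(E)[3^\infty]$ is the direct sum of a divisible group and a finite group on which the pairing is perfect. So an element not divisible by~3 pairs nontrivially with some $Y$ of order~3. Since the pairing is alternating, $X$ and $Y$ are independent.
\end{proof}

\begin{lemma}
\label{criterion}
Suppose that a family of degree~$2$ satisfies~\eqref{identity}, and let $q_1,q_2,q_3$ be the conjugates of $q$. Assume the following.
\begin{enumerate}
\item[(i)] At each finite place $v$ that is not inert, $K$ embeds in $k_v$.
\item[(ii)] At each inert place $v$, the forms $\Delta,q_1,q_2,q_3$ are integral and have no common zero in $\PP^2(\Fbar_v)$.
\item[(iii)] We have $v(c)=1$ at one inert place and $v(c)=0$ at all other inert places.
\item[(iv)] For every $t\in\PP^1(k)$, the curve $X_t$ is locally soluble.
\end{enumerate}
Then $X_t\in\cH(k)$ for every $t\in\PP^1(k)$.
\end{lemma}

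\begin{proof}
By (ii), the four forms have no common zero over $\kbar$. Put $\gamma=(2tF_2+F_1+\Delta)/2$, omitting the first term if $t=\infty$. On $X_t$ we have
\begin{equation}
\label{gamma}
\gamma\gamma'=cN(q),\qquad \gamma-\gamma'=\Delta .
\end{equation}
Let $v$ be inert, and let $P\in X_t(k_v)$ have primitive integral coordinates. Write $\gamma(P)=(\gamma_1,\gamma_2)$, and suppose that $\gamma_1\gamma_2\ne0$. By~\eqref{gamma} both $\gamma_i$ are integral. If neither were a unit, then $\Delta(P)$ would vanish modulo $v$, and so would $q(P)$, because $v(c)\le1$. This contradicts~(ii). So one of them is a unit, and (B2) gives
$$\inv_v[\gamma(P)]=\pm v\bigl(cN(q(P))\bigr)/3=\pm v(c)/3\quad\text{in }\Q/\Z .$$
At all other places the invariant is zero, by (i) and (B1). By~(iii), the sum of the invariants is never zero.

If $P\in X_t(k)$, then $\gamma(P)\in D$ is nonzero, since otherwise $\Delta(P)=q(P)=0$. The class $[\gamma(P)]$ then contradicts the reciprocity law. So $X_t(k)=\emptyset$, and $X_t$ is smooth by Lemma~\ref{sha}(a).

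Consider a closed point of $(X_t)_D$ that does not split in $(X_t)_M$. The $q_i$ all vanish to the same order at the point above it. By~\eqref{gamma}, the orders of $\gamma$ and $\gamma'$ have sum divisible by~3, and one of them is zero. So the divisor of $\gamma/x^3$ is a norm, and $[\gamma/x^3]\in\Br(X_t)$. By continuity, the invariants computed above are correct at all local points, and Lemma~\ref{sha}(b) applies.
\end{proof}

The last lemma is strong approximation for affine space minus a subset of codimension~2 (see~\cite{caoxu,wei}). We write $\OO_S$ for the ring of $S$-integers of $k$, where $S$ is a finite set of finite places.

\begin{lemma}
\label{sieve}
Let $\cZ\subset\Aff^n_{\OO_S}$ be a closed subset whose generic fiber has codimension at least~$2$. For each finite place $v$, let $\Omega_v\subseteq k_v^n$ be a nonempty open set. Suppose that for almost all $v$, the set $\Omega_v$ contains every integral point whose reduction is outside $\cZ$. Then the points of $k^n$ lying in every $\Omega_v$ are Zariski dense.
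\end{lemma}

\begin{proof}
It suffices to find one point, since we may remove a hypersurface from one $\Omega_v$. Enlarge $S$ so that for $v\notin S$ the hypothesis holds and $\cZ(\F_v)\ne\F_v^n$. Choose $a\in\OO_S^n$ outside $\cZ_k$ and lying in $\Omega_v$ for all $v\in S$. It reduces into $\cZ$ at finitely many places. Choose $b\in\OO_S^n$ that reduces outside $\cZ$ at those places, and such that the line $a+s(b-a)$ misses $\cZ_k$. This is possible because the cone over $\cZ_k$ with vertex $a$ is not dense. The line meets $\cZ$ modulo only finitely many $v\notin S$, and at each of these $s=0$ or $s=1$ gives a point outside $\cZ$. Take $s\in\OO_S$ with these residues and close to~0 at the places of $S$.
\end{proof}

\section{The example}
\label{example}

Let $\alpha$ and $B$ be integers of $k$, and put
$$A=\alpha^2+\alpha+1,\qquad g(T)=T^3-AT-B,\qquad d=4A^3-27B^2 .$$
We assume that
\begin{itemize}
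\item $d$ is not a square in $k$;
\item at some finite place $\pp$, the element $3A$ has valuation~1 and $g$ has irreducible reduction;
\item $g$ has a root in $k_v$ for every other finite place $v$ dividing $3A$.
\end{itemize}
For $k=\Q$ we may take $\alpha=0$, $B=1$ and $\pp=3$. For general $k$, choose $\pp$ with $\#\F_\pp\equiv1\pmod3$, and then $\alpha$ such that $A$ has valuation~1 at $\pp$. Choose $B$ to be a non-cube modulo $\pp$, close to~0 at the other places dividing $3A$, and such that $d$ is a non-square modulo one further large prime.

Let $K=k(\theta)$ with $g(\theta)=0$, so that $D=k(\sqrt d)$. Put
$$\eta=x+y\theta+z\theta^2,\qquad \mu=\theta^2-A=B/\theta,\qquad m=\Tr(\mu\eta)=3By-Ax .$$
The quadratic polynomials
\begin{align*}
a_0&=2+\alpha+2(1-\alpha)t-(1+2\alpha)t^2,\\
a_1&=1-2\alpha t-(1+\alpha)t^2,\\
a_2&=1+t+t^2
\end{align*}
are linearly independent, and parametrize the conic
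\begin{equation}
\label{conic}
a_0^2-3a_0a_1+3a_1^2=Aa_2^2 .
\end{equation}
Let $\lambda=a_1+a_2\theta+(Aa_0-2Aa_1-3Ba_2)\mu$. Our family is
\begin{equation}
\label{family}
X_t:\; a_0N(\eta)+m^2\Tr(\lambda\eta)=0 .
\end{equation}
For $\alpha=0$ and $B=1$ this is the equation of Theorem~\ref{explicit}, multiplied by $-1$.

\begin{prop}
\label{exampleprop}
The curve~\eqref{family} belongs to $\cH(k)$ for every $t\in\PP^1(k)$.
\end{prop}

\begin{proof}
We first establish~\eqref{identity}. Put $e=\Tr\eta=3x+2Az$ and $b=\Tr(\theta\eta)=2Ay+3Bz$. The second symmetric function of the conjugates $\eta_1,\eta_2,\eta_3$ of $\eta$ is
$$\sigma=3x^2+4Axz+A^2z^2-Ay^2-3Byz .$$
Let $Q(\ell,\eta)=\ell^2+\ell e+\sigma$, a quadratic form in four variables $\ell,x,y,z$. Comparing coefficients gives
\begin{align}
\nonumber
\disc_t(a_0\ell+a_1e+a_2b)&=4A(3\ell^2+3\ell e+e^2)-3b^2\\
\label{first}
&=dz^2+12A\,Q(\ell,\eta),\\
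\label{second}
Q(\ell+As,\eta-s\theta^2)&=Q(\ell,\eta)+s\Tr(\mu\eta).
\end{align}
In~\eqref{first}, substitute $(N(\eta)+Am^3,\;m^2\eta-m^3\theta^2)$ for $(\ell,\eta)$. Then $a_0\ell+a_1e+a_2b$ becomes the left side of~\eqref{family}, and $z$ becomes $m^2(z-m)$. By~\eqref{second}, $Q$ becomes
$$N(\eta)^2+m^2N(\eta)e+m^4\sigma+m^6=(m^2+\eta_2\eta_3)(m^2+\eta_3\eta_1)(m^2+\eta_1\eta_2).$$
Thus \eqref{identity} holds with
$$c=3A,\qquad \Delta=\sqrt d\,m^2(z-m),\qquad q=m^2+N(\eta)/\eta .$$

We now check the hypotheses of Lemma~\ref{criterion}. If $v\nmid3A$, the reduction of $g$ has no triple root, so it is irreducible or has a simple root in $\F_v$. Together with our assumptions, this gives (i) and (iii). It also shows that $g$ is irreducible modulo every inert place.

Let $v$ be inert. Then $d$ and $B$ are units at $v$. Over $\Fbar_v$ the $\eta_i$ are coordinates on $\PP^2$, and $m=\sum\mu_i\eta_i$ with all $\mu_i\ne0$. Consider a common zero of the $q_i$. If $m=0$ there, then two of the $\eta_i$ vanish, and hence so does the third, which is impossible. So $m\ne0$ and $\eta_1=\eta_2=\eta_3$. Then $y=z=0$ and $\Delta=-\sqrt d\,m^3\ne0$. This proves~(ii).

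The curve $X_t$ contains the $K$-point $m=\eta=0$, so (iv) needs to be checked only at inert $v$. Scale $(a_0,a_1,a_2)$ to be integral and primitive at $v$, and reduce modulo $v$. By~\eqref{conic}, $a_1$ and $a_2$ are not both zero. Since $1,\theta,\mu$ is a basis of the residue field of $K$ over $\F_v$, the linear forms $\Tr(\lambda\eta)$ and $m$ are independent. If $a_0=0$, the line $\Tr(\lambda\eta)=0$ contains a smooth $\F_v$-point of the reduction, which lifts. If $a_0\ne0$, the point $m=\eta_i=0$ is a smooth point of the reduction, with tangent line $\eta_i=0$. If the reduction were split, it would therefore be divisible by $\eta_1\eta_2\eta_3$. The same would then be true of $m^2\Tr(\lambda\eta)$, which is absurd. So Lemma~\ref{smoothpoint} applies.
\end{proof}

\section{The Jacobians}
\label{jacobians}

\begin{prop}
\label{jacobian}
The family~\eqref{family} is non-isotrivial. For $t\in\PP^1(k)$, the Jacobian of $X_t$ is
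$$E_t:\; dV^2=U^2+4N(U+\beta),\qquad\text{where }\beta=B\theta\lambda/a_0 .$$
\end{prop}

\begin{proof}
Let $t$ be a point of $\PP^1(k)$ or the generic point. Then $X_t$ is smooth, so $a_0\ne0$. In the coordinates $u_i=\mu_i\eta_i/m$, which have sum~1, the curve is $u_1u_2u_3+\sum\beta_iu_i=0$. Put $U=-u_2u_3-\beta_1$ and $V_i=u_i(U+\beta_i)$. Then $V_2+V_3=U$ and $V_2V_3=-N(U+\beta)$. The functions $U$ and $V=(V_2-V_3)/\sqrt d$ are defined over $K$, satisfy the equation of $E_t$, and determine the $u_i$. Hence $X_t$ and $E_t$ become isomorphic over $K$.

Rescaling $U$ shows that at a zero of $a_0$, the function $j(E_t)$ takes the value of the $j$-invariant of $V^2=N(U+\theta\lambda)$. This equals that of $V^2=N(U+\theta^2+r\theta)$, where $r=a_1/a_2$. By~\eqref{conic}, the two zeros give $r=\pm\sqrt{A/3}$. The last cubic has discriminant $d\,g(r)^2\ne0$, and $2A^2+9Br=-9r\,g(r)$, so the value is
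$$\frac{256\,(2A^2+9Br)^3}{d\,g(r)^2}=\frac{6912\,(2A^3+9ABr)}{d}.$$
The two values differ, so $j(E_t)$ is non-constant.

Over $k(t)$, the Jacobian is therefore a quadratic twist of $E_t$. The twist is trivial over the cubic extension $K(t)$, and hence trivial. Both curves have good reduction at each $t\in\PP^1(k)$, so the isomorphism specializes.
\end{proof}

Propositions~\ref{exampleprop} and~\ref{jacobian}, with Lemma~\ref{sha}(c), prove Theorem~\ref{explicit} and Theorem~\ref{main}(a). In Theorem~\ref{explicit} we have $d=-23$ and
$$\beta=\frac{(t^2+t+1)\theta^2+(1-t^2)\theta-(2t^2+t+3)}{2+2t-t^2}.$$

\section{Families of degree 2 through a given curve}
\label{degreetwo}

We begin over an algebraically closed field. Let $C:F=0$ be a smooth plane cubic, and let $\Pi=(\Pi_1,\Pi_2,\Pi_3)$ be a triple in $\Pic^0C$ with sum zero. Put $\cL_i=\OO(1)\otimes\Pi_i$ and $\cL_i'=\OO(1)\otimes\Pi_i^{-1}$. Fix isomorphisms
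$$\cL_1\cL_2\cL_3\cong\OO(3),\qquad \cL_1'\cL_2'\cL_3'\cong\OO(3),\qquad \cL_i\cL_i'\cong\OO(2),$$
such that the two resulting identifications of the product of all six bundles with $\OO(6)$ agree.

A {\em datum} consists of a sextuple $f=(f_i,f_i')$ of sections of these bundles, together with cubic forms $G$ and $G'$ that restrict on $C$ to $f_1f_2f_3$ and $f_1'f_2'f_3'$. Fix a linear right inverse $s$ to restriction of cubic forms. Then $G=s(f_1f_2f_3)+uF$ and $G'=s(f_1'f_2'f_3')+u'F$, so the data form an affine space $\Aff^{20}$ with coordinates $(f,u,u')$. Let $q_i$ be the quadratic form that restricts to $f_if_i'$. There is a unique cubic form $H$ with
\begin{equation}
\label{noether}
GG'-FH=q_1q_2q_3 .
\end{equation}
For $(r,r')\in\PP^1\times\PP^1$, put
$$\Phi(r,r')=rr'F+rG'+r'G+H ,$$
homogenized in the usual way. Changing $(u,u')$ translates the arguments of $\Phi$.

Call a datum {\em good} if no $\Phi(t,t)$ is split and $G-G',q_1,q_2,q_3$ have no common zero. Call it {\em very good} if no $\Phi(r,r')$ is split, the $q_i$ have no common zero, and $j$ is non-constant on the pencil $rF+G$. Both conditions are open. The second implies the first, and depends only on the six divisors of $f$.

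The failure of goodness is a closed condition, defined over $\Z$, on the coefficients of $F,G,G',H,q_i$. These coefficients have degree at most~6 in $(f,u,u')$. Hence there is an absolute constant $n_0\ge3$ such that the data that are not good are cut out by polynomials of degree at most $n_0$.

\begin{lemma}
\label{verygood}
In characteristic~$0$, very good data exist for all $\Pi$ in a dense open set of triples with sum zero.
\end{lemma}

\begin{proof}
The sextuples of divisors form a $(\PP^2)^6$-bundle over the irreducible surface of triples $\Pi$, so it suffices to find one very good datum on $C$.

By a {\em configuration} we mean two cubics $F,G$ meeting in nine distinct points, a partition of these into three triples, and nonzero quadratic forms $q_i$ vanishing on the respective triples. Max Noether's theorem gives $G'$ and $H$ satisfying~\eqref{noether}. The set of curves $\Phi(r,r')=0$ depends neither on this choice nor on the basis $F,G$ of the pencil. We claim that there is a configuration for which no $\Phi(r,r')$ is split and the $q_i$ have no common zero.

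Assume the claim. The two conditions are open, and the space of configurations is smooth over the space of pairs $(F,G)$. So a general pencil carries such a configuration. A general pencil has only smooth and nodal members, so every $j$-invariant occurs among its smooth members. After changing the basis and the coordinates, we may assume that $F$ is the given form. The three triples, and the divisors residual to them on the conics $q_i=0$, then give a very good datum on $C$.

To prove the claim, take a smooth conic $R=0$ meeting $x_1x_2x_3=0$ in six distinct points. Put $q_i=R+\epsilon x_{i+1}x_{i+2}$, with indices modulo~3 and $\epsilon$ general. A common zero of the $q_i$ would be a coordinate point or $(1:1:1)$, so there is none. We have $q_1q_2q_3=\Psi(x_1x_2x_3,Rx_1,Rx_2,Rx_3)$, where
$$\Psi(\ell,\xi)=R(\xi)+\epsilon\sum_{i<j}\xi_i\xi_j+\epsilon^2\ell\sum_i\xi_i+\epsilon^3\ell^2 .$$
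The determinant of $\Psi$ is $\epsilon^3\det R+O(\epsilon^4)$, so $\Psi$ is nondegenerate. Identify linear forms in $(\ell,\xi)$ with the corresponding cubics through the six points. A nonzero split one consists of three lines joining these points in pairs. So the split ones correspond to finitely many planes, on each of which $\ell$ is a linear function of $\xi$. On such a plane $\Psi$ is nondegenerate for $\epsilon=0$, and hence for general $\epsilon$.

Write $\Psi=GG'-FH$ with linear forms such that $F=G=0$ is a general line in one ruling of the quadric $\Psi=0$. The $\Phi(r,r')$ define tangent planes of the quadric, so none is split. On the plane $\xi_i+\epsilon\ell=0$ we have $\Psi=q_i(\xi)$. Where $R\ne0$, this plane section is the image of the conic $q_i=0$. Our general line meets it in one point, so the cubics $F,G$ have exactly three common zeros $P_1,P_2,P_3$ off $R=0$, with $q_i(P_i)=0$. The line does not contain the point $\xi=0$, so their common zeros on $R=0$ are just the six given points. For the $i$th triple take $P_i$ and the two points $R=x_{i+1}=0$.
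\end{proof}

\begin{lemma}
\label{good}
\begin{enumerate}
\item[(a)] In any characteristic, good data exist if $\Pi\ne(0,0,0)$.
\item[(b)] In characteristic~$0$ and for general $\Pi$, the data that are not good have codimension at least~$2$ in $\Aff^{20}$, and the family $\Phi(t,t)=0$ of a general datum is non-isotrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $f$ {\em admissible} if the pencils $rF+G$ and $r'F+G'$ contain no split form and the $q_i$ have no common zero on $C$. Suppose that this holds. The closed set where $\Phi$ is split misses the ample divisor $\{r=\infty\}\cup\{r'=\infty\}$, so it is finite. Likewise the $q_i$ have finitely many common zeros, and $F\ne0$ at each. So $(f,u,u')$ is good for all but finitely many values of $u-u'$.

We next bound the set of inadmissible $f$. The vanishing of a section has codimension~3, and the existence of a common zero of the $q_i$ on $C$ has codimension~2. For nonzero sections, the pencil $rF+G$ contains a split form only if the nine zeros of $f_1,f_2,f_3$ can be partitioned into three line sections. These nine points are subject only to the three relations prescribing the sum of the zeros of each $f_i$. Fix a partition. If one of its triples consists of the zeros of $f_i$, it is a line section only when $\Pi_i=0$. For any other triple, being a line section is a nontrivial condition. If all three triples are of the second kind, the first two conditions are independent. Indeed, a nonzero integer combination of their indicator functions has one of the three triples as a level set, so it cannot be constant on the zeros of each $f_i$. The same reasoning applies to $G'$. Thus the inadmissible $f$ have codimension at least~1 if $\Pi\ne(0,0,0)$, and at least~2 if no $\Pi_i$ is zero. This proves~(a).

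For general $\Pi$, Lemma~\ref{verygood} shows that the $f$ that are not very good lie in a hypersurface. A datum that is not good either has $f$ inadmissible, or has $f$ in this hypersurface and $u-u'$ in a finite set depending on $f$. This gives codimension at least~2. Finally, fix a very good $f$. The curves $t\mapsto(t+u,t+u')$ all pass through $(\infty,\infty)$, and they cover $\Aff^2$, on which $j(\Phi)$ is non-constant. So $j$ is non-constant on a general one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $C:F=0$ be in $\cH(k)$. Choose $Y$ as in Lemma~\ref{sha}(c). It is locally soluble and has order~3, so it too is a plane cubic. Choose a nonempty finite set $S$ of finite places such that $\OO_S$ is a principal ideal domain, the equations of $C$ and $Y$ define smooth curves over $\OO_S$, and $\#\F_v>n_0$ for all $v\notin S$.

\smallskip
{\em Step 1: the cubic field.}
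We apply Lemma~\ref{sieve} to linear forms on the plane of $Y$. For $v\in S$, require the line to meet $Y$ in a $k_v$-point and a point of degree~2. Such lines exist near the tangent at a non-flex $k_v$-point, where the discriminant of the intersection takes all small values. For $v\notin S$, require the form to be primitive and its reduction not to be a flex tangent. There are at most nine flex tangents, so this is possible, and the excluded set has codimension~2.

We obtain a line meeting $Y$ in points $y_1,y_2,y_3$ such that
$$\Pi=(y_2-y_3,\;y_3-y_1,\;y_1-y_2)$$
is general in the sense of Lemma~\ref{good}(b). The field $K=k(y_1)$ is cubic because $Y(k)=\emptyset$, and it is non-Galois by the conditions at $S$. For $v\notin S$, the reductions of the $y_i$ are not all equal. Hence $\Pi$ has nonzero reduction, and either $v$ is inert or $K$ embeds in $k_v$. So condition~(i) of Lemma~\ref{criterion} holds. Add to $S$ the places that ramify in $K$. For every $v\in S$ it remains true that $K$ embeds in $k_v$ and that $D\otimes k_v$ is a field. Let $\OO_D$ and $\OO_M$ be the integral closures of $\OO_S$ in $D$ and $M$; they are \'etale over $\OO_S$.

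\smallskip
{\em Step 2: the distinguished place.}
Choose a divisor $\Theta$ on $C_M$ in the class $\Pi_1$. Its norms to $D$ and to $K$ are the divisors of functions $\phi\in D(C)$ and $\psi\in K(C)$. The image of $(\chi,\phi)$ in $\HH^1(D,\Pic C_\kbar)$ is given by the cocycle sending a generator of $\Gal(M/D)$ to $\pm(y_2-y_3)$, which represents $\pm Y$. Its corestriction $[\phi]$ therefore maps to $\pm2Y$. So $[\phi]$ is constant over each $k_v$, and
\begin{equation}
\label{pairing}
\sum_v\inv_v[\phi]=\pm\langle C,Y\rangle\ne0 .
\end{equation}

Extend $\Theta$ by closure to the smooth model of $C$ over $\OO_M$, and put $\cL=\OO(1)\otimes\OO(\Theta)$. Its six conjugates are the $\cL_i$ and $\cL_i'$. By Zariski density, there is a section $f_0\in\HH^0(\cL)$ whose six conjugate divisors are very good. They remain very good modulo almost all places.

For a place $w$ not above $S$, let $w(\phi)$ be the order of $\phi$ along the fiber at $w$. Every ideal class of $\OO_D$ contains infinitely many primes. After multiplying $\phi$ by a constant, we may therefore assume that $w(\phi)=1$ at one place $w=w_0$ and $w(\phi)=0$ at all others, and that $f_0$ is very good modulo the place $\pp$ of $k$ below $w_0$. If $w$ lies above an inert place, then the value of $\phi$ at a general local point has valuation congruent to $w(\phi)$ modulo~3, because the horizontal part of its divisor is a norm. So \eqref{pairing}, (B1) and (B2) force $\pp$ to be inert.

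Multiply $\psi$ by an element of $k^*$ so that it has order~0 along the fibers at all inert places. Then the constant $c=\phi\phi'/N(\psi)$ satisfies condition~(iii).

\smallskip
{\em Step 3: the parameter space.}
Let $W=\HH^0(\cL)\oplus\OO_D$, a free $\OO_S$-module of rank~20, and choose the map $s$ over $\OO_S$. For $(f,u)\in W\otimes k$, define forms $G$, $q$, $H$ by
$$G=s(\phi N_{M/D}f)+uF,\qquad q|_C=\psi N_{M/K}f,\qquad GG'-FH=cN(q).$$
The family
$$X_t:\; t^2F+t(G+G')+H=0$$
is defined over $k$, has $X_\infty=C$, and satisfies~\eqref{identity} with $\Delta=G-G'$.

The conjugates of $f$ and $u$ identify $W\otimes\kbar$ with the space of data, once $c$ is absorbed by rescaling the $q_i$. The same is true of $W\otimes\Fbar_v$ for $v\notin S\cup\{\pp\}$. Indeed, $\OO_M$ is \'etale, the formation of $\HH^0(\cL)$ commutes with base change, and $\phi$ and $\phi'$ have order~0 along the fiber. At an inert place the rescaling is by units.

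\smallskip
{\em Step 4: the local conditions.}
We define nonempty open sets $\Omega_v\subset W\otimes k_v$ on which $X_t(k_v)\ne\emptyset$ for all $t\in\PP^1(k_v)$, and on which condition~(ii) holds if $v$ is inert.

For $v\notin S\cup\{\pp\}$, take the integral points with good reduction as data. Such points exist by Lemma~\ref{good}(a), because a nonzero polynomial of degree at most $n_0$ cannot vanish on all of $\F_v^{20}$. Lemma~\ref{smoothpoint} supplies the local points.

For $v=\pp$, take the integral points with $(f,u)\equiv(f_0,0)$. Embed $D$ in $k_\pp$ by $w_0$, and let $\pi$ be a uniformizer. Then $(f,G/\pi,G')$ is an integral datum with very good reduction, in which $H/\pi$ plays the role of $H$. If $\Phi$ is the form attached to this datum, then $X_t$ is the curve $\Phi(t/\pi,t)=0$. Writing both arguments in primitive homogeneous coordinates gives an equation with non-split reduction, and Lemma~\ref{smoothpoint} applies. Condition~(ii) holds because the $q_i$ have no common zero modulo $\pp$.

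For $v\in S$, choose $\delta$ in the field $D\otimes k_v$ but not in $k_v$. At $(f,u)=(0,\delta)$ the equation is $(t+\delta)(t+\delta')F=0$, so $X_t=C$ for all $t\in\PP^1(k_v)$. Since $C$ has a smooth $k_v$-point and $\PP^1(k_v)$ is compact, a small neighborhood of $(0,\delta)$ will do.

By Lemmas~\ref{sieve} and~\ref{good}(b), some point of $W\otimes k$ lies in every $\Omega_v$ and gives a non-isotrivial family. A plane cubic has points at all archimedean places, so Lemma~\ref{criterion} completes the proof.
\end{proof}

\section{Families of degree 3 through a given curve}
\label{degreethree}

Keep $C$, $Y$, the points $y_i$ and the field $K$ of Section~\ref{degreetwo}. As in~\cite{ctp}, the fibers will be plane sections of a cubic surface. Here the surface is built from $C$, and it is not required to violate the Hasse principle.

\begin{lemma}
\label{surface}
There is a smooth cubic surface $V$ over $k$ having $C$ as a plane section, and a divisor on $V_M$ whose norm to $V_D$ is principal and whose class restricts to $y_2-y_3$ on $C$.
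\end{lemma}

\begin{proof}
We use the classical division of the 27 lines into three sets of nine, which corresponds to $A_2^3\subset E_6$. Take symbols $a_i,b_i,c_i$ for $1\le i\le3$, with sums $a,b,c$. The Picard lattice $\Lambda$ of a cubic surface is the group of integer combinations of the nine symbols with coefficient sum zero, modulo $a-2b+c$. The hyperplane class is $h=a-b$. The lines are $a_i-b_j$, $b_j-c_l$ and $h+c_l-a_i$. The roots are $a_i-a_j$, $b_i-b_j$, $c_i-c_j$ for $i\ne j$, and $\pm(a_i+b_j+c_l-b)$. The group $S_3^3$ acts through the Weyl group.

For $n=\pm1$, let $Y_n$ be the contracted product of the $E$-torsors $Y$ and $\Pic^n_C$. It is locally soluble. The pair $(\OO_Y(1),\OO_C(n))$ defines a Galois-invariant divisor class of degree~3 on $Y_n$, and hence a linear system isomorphic to $\PP^2_k$. Send the $b_i$ to the $y_i$, and send the $a_i$ and the $c_i$ to the points of general $k$-rational members of these systems on $Y_1$ and $Y_{-1}$. This defines a homomorphism $\rho:\Lambda\to\Pic C_\kbar$. It sends $h$ to $\OO_C(1)$, each line to a class of degree~1, and no root to zero. The Galois group permutes each triple of points, so it acts on $\Lambda$, and $\rho$ is equivariant.

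Let $e_1,\dots,e_6\in\Lambda$ be six skew lines, and write $h=3e_0-\sum e_i$. Embed $C_\kbar$ in $\PP^2$ by $\rho(e_0)$ and blow up the six points $\rho(e_i)$. They are in general position, because no root maps to zero. We obtain a smooth cubic surface, an embedding of $C_\kbar$ as an anticanonical curve, and an identification of the Picard group with $\Lambda$ under which restriction to $C_\kbar$ is $\rho$. Contracting the $e_i$ shows that such a triple is unique up to unique isomorphism. The equivariance of $\rho$ therefore gives a descent datum, which is effective because the anticanonical bundle is ample. Let $V$ be the resulting surface over $k$.

Since $V$ contains $C$, it is locally soluble. So the class $b_2-b_3$ contains a divisor defined over $M$, and this divisor has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $\Theta$ be a divisor as in Lemma~\ref{surface}, chosen so as not to contain $C$. Let $\phi\in D(V)$ have divisor $N_{M/D}\Theta$, and put $\cA=[\phi]\in\Br(V)$. As in~\eqref{pairing}, the restriction of $\cA$ to $C_{k_v}$ is constant, with an invariant $c_v$, and $\sum_vc_v\ne0$.

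For large $n$, take three general sections $f_i$ of $\OO(n)\otimes\OO(\Theta)$. The forms $G_i=\phi N_{M/D}f_i$ have no common zero on $V$, and the value of $(\chi,\phi)$ at $P$ is $(\chi,G_i(P))$ whenever $G_i(P)\ne0$. Let $v$ be a finite place and $L$ a finite extension of $k_v$, and give points primitive integral coordinates. By the Nullstellensatz, $\max_i|G_i(P)|$ is bounded below independently of $L$ and of $P\in V(L)$, and it equals~1 for almost all $v$. Elements close to~1 are cubes, so we conclude the following.
\begin{enumerate}
\item[(1)] For almost all $v$, the class $\cA$ vanishes on $V(L)$ for every $L$.
\item[(2)] For each $v$, the class $\cA$ takes the same value at any two sufficiently close points of $V(L)$, where the required distance does not depend on $L$.
\end{enumerate}

Let $w=0$ be the plane of $C$. For a triple of linear forms $(\ell_0,\ell_1,\ell_2)\in\Aff^{12}$, let $X_t$ be the section of $V$ by the plane
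$$\ell_0+t\ell_1+t^2\ell_2+t^3w=0 .$$
We will find nonempty open sets $\Omega_v\subset k_v^{12}$ on which the following holds:
\begin{enumerate}
\item[($*$)] for every finite $L/k_v$ and every $t\in\PP^1(L)$, the set $X_t(L)$ is nonempty, and $\cA$ takes on it only the value that it takes on $C(L)$.
\end{enumerate}

Let $\cZ$ be the set of triples for which, for some $t$, the linear form above is zero or cuts out a split cubic. There are only 45 tritangent planes. So for each finite $t$ this is a condition of codimension~3, and it never holds at $t=\infty$. Thus $\cZ$ has codimension at least~2. For almost all $v$, let $\Omega_v$ be the set of integral points reducing outside $\cZ$. Then ($*$) follows from Lemma~\ref{smoothpoint} and~(1).

Let $v$ be one of the remaining finite places. Let $g$ be the minimal polynomial of a generator of $K/k$. Choose a linear form $\ell$ over $k_v$ such that the line $w=\ell=0$ meets $C$ transversally at a $k_v$-point. For a small nonzero $\epsilon\in k_v$, consider the planes
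$$g(t)w+\epsilon\ell=0,$$
and let $\Omega_v$ be a sufficiently small neighborhood of the corresponding triple. Each of these planes contains the chosen line. So for a triple in $\Omega_v$ and $t\in\PP^1(L)$, the plane of $X_t$ contains an $L$-line close to the chosen one, uniformly in $L$ and $t$. Hensel's Lemma then gives $X_t(L)\ne\emptyset$.

If $K$ embeds in $L$, then $\cA$ vanishes on $V(L)$ by (B1), and ($*$) follows. Otherwise $g$ has no root in $L$, and Hensel's Lemma bounds $|g(t)|/\max(1,|t|)^3$ below, independently of $L$ and $t$. As $\epsilon$ is small, the plane of $X_t$ is then uniformly close to $w=0$. Since $C$ is smooth, every point of $X_t(L)$ is uniformly close to a point of $C(L)$, and ($*$) follows from~(2).

By Lemma~\ref{sieve}, the triples over $k$ that satisfy ($*$) at every finite place are Zariski dense. Choose one for which $\ell_0,\ell_1,\ell_2,w$ are independent and $X_0$ is smooth with $j(X_0)\ne j(C)$. This is possible because $V$ has nodal plane sections, so that $j$ is non-constant on its plane sections. The plane of $X_t$ is parametrized by
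$$(\ell_0,\ell_1,\ell_2,w)=(tx,\;ty-x,\;tz-y,\;-z).$$
Substituting into the equation of $V$ presents $X_t$ as a non-isotrivial family of degree~3. After a linear change of $x,y,z$, we have $X_\infty=C$.

Finally, let $L$ be a finite extension of $k$ and let $t\in\PP^1(L)$. By ($*$), the curve $X_t$ is locally soluble over $L$, and the invariants of $\cA$ at any adelic point have sum $[L:k]\sum_vc_v$. This is nonzero when $3\nmid[L:k]$. In that case $X_t(L)=\emptyset$, and $X_t\in\cH(L)$ by parts (a) and~(b) of Lemma~\ref{sha}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bva} J. Berg and A. V\'arilly-Alvarado, Odd order obstructions to the Hasse principle on general K3 surfaces, arXiv:1808.00879.

\bibitem{caoxu} Y. Cao and F. Xu, Strong approximation with Brauer-Manin obstruction for toric varieties, {\em Ann. Inst. Fourier} {\bf 68} (2018), 1879--1908.

\bibitem{cassels} J. W. S. Cassels, Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung, {\em J. Reine Angew. Math.} {\bf 211} (1962), 95--112.

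\bibitem{ctp} J.-L. Colliot-Th\'el\`ene and B. Poonen, Algebraic families of nonzero elements of Shafarevich-Tate groups, {\em J. Amer. Math. Soc.} {\bf 13} (2000), 83--99.

\bibitem{cn} P. Corn and M. Nakahara, Brauer-Manin obstructions on degree 2 K3 surfaces, arXiv:1710.11116.

\bibitem{dg} H. Darmon and A. Granville, On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$, {\em Bull. London Math. Soc.} {\bf 27} (1995), 513--543.

\bibitem{ej} A.-S. Elsenhans and J. Jahnel, Cubic surfaces violating the Hasse principle are Zariski dense in the moduli scheme, {\em Adv. Math.} {\bf 280} (2015), 360--378.

\bibitem{hl} K. Huang and Y. Liang, Hasse principle violation for algebraic families of del Pezzo surfaces of degree 4 and hyperelliptic curves of genus congruent to 1 modulo 4, arXiv:2312.11204.

\bibitem{lichtenbaum} S. Lichtenbaum, Duality theorems for curves over $p$-adic fields, {\em Invent. Math.} {\bf 7} (1969), 120--136.

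\bibitem{lind} C.-E. Lind, {\em Untersuchungen \"uber die rationalen Punkte der ebenen kubischen Kurven vom Geschlecht Eins}, thesis, Uppsala, 1940.

\bibitem{mazur} B. Mazur, On the passage from local to global in number theory, {\em Bull. Amer. Math. Soc.} {\bf 29} (1993), 14--50.

\bibitem{nguyen} Nguyen Ngoc Dong Quan, Algebraic families of hyperelliptic curves violating the Hasse principle, {\em Pacific J. Math.} {\bf 274} (2015), 141--182.

\bibitem{poonen} B. Poonen, An explicit algebraic family of genus-one curves violating the Hasse principle, preprint, 1999, arXiv:math/9910124.

\bibitem{poonenpub} B. Poonen, An explicit algebraic family of genus-one curves violating the Hasse principle, {\em J. Th\'eor. Nombres Bordeaux} {\bf 13} (2001), 263--274.

\bibitem{reichardt} H. Reichardt, Einige im Kleinen \"uberall l\"osbare, im Grossen unl\"osbare diophantische Gleichungen, {\em J. Reine Angew. Math.} {\bf 184} (1942), 12--18.

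\bibitem{selmer} E. S. Selmer, The Diophantine equation $ax^3+by^3+cz^3=0$, {\em Acta Math.} {\bf 85} (1951), 203--362.

\bibitem{wei} D. Wei, Strong approximation for a toric variety, {\em Acta Math. Sin. (Engl. Ser.)} {\bf 37} (2021), 95--103.

\end{thebibliography}

\end{document}
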